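# A Langevin equation with a Gaussian white force for the turbulent energy cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithm of the locally averaged energy dissipation is known from experiment to obey an approximate Langevin equation in scale, with a skewed and correlated random force. We show that both defects disappear when the local average is replaced by the maximum-entropy field with the same large-scale Fourier modes as the dissipation. No cascade model is used: the dissipation is only assumed to be homogeneous, bounded above and below, and of finite range of dependence. In the limit of a long record, the force is proved to be Gaussian, white and independent of the state. The drift is finite, the diffusion coefficient depends on scale only, and all higher Kramers–Moyal coefficients vanish. For the log-normal cascade, a theorem of Chhaibi and Najnudel implies in addition that the process is exactly Markov.

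## 1. Introduction

In a turbulent flow, kinetic energy is supplied at an integral scale $L$ and turned into heat near a much smaller scale $\eta$. Since Richardson, the transfer between the two has been pictured as a cascade of eddies of decreasing size [1]. The dissipation rate $\epsilon$ is strongly intermittent. This led Kolmogorov and Obukhov [2] to consider its local average

$$\epsilon_r(x)=\frac1r\int_{x-r/2}^{x+r/2}\epsilon(x')\,dx', \tag{1}$$

and to postulate that $\ln\epsilon_r$ is Gaussian, with a variance growing as $\mu\ln(L/r)$. Such a law is expected if the ratios of $\epsilon_r$ at successive scales, or multipliers, are independent. Measured multipliers are however correlated [3].

Another description treats the logarithm of scale as a time variable. Naert, Friedrich and Peinke [4] fitted a Fokker–Planck equation to the statistics of $\ln\epsilon_r$ in a helium jet. Marcq and Naert [5] extracted the corresponding Langevin equation from the same signal. Its force decorrelates over about $10\eta$, but its distribution is skewed and depends on scale. They conjectured that the skewness depends on the averaging procedure, and asked whether the equation is universal.

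These limitations have remained. Cleve and Greiner [6] reproduced the measured coefficients qualitatively by simulating a cascade model, and averaging was shown to create correlations between multipliers [7]. Exact Langevin equations are known for the "bare" fields from which models are built [8], but these are not averages of the dissipation. For velocity increments, recent simulations find a memory about three times longer than was accepted [9]. To our knowledge, a Gaussian white force has not been derived for any positive, conservative coarse-graining of the dissipation.

In this work, we derive such a force for a large class of fields, with arbitrary non-Gaussian statistics. The observable is obtained by Burg's maximum-entropy method [10], with the dissipation in the role of the power spectrum. The main mathematical step is a central limit theorem for the recursion coefficients of polynomials orthogonal with respect to a random weight. We are not aware of an earlier result of this kind.

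The paper proceeds as follows. Secs. 2 and 3 define the fields and the coarse-graining, and Sec. 4 recalls the analysis of [5]. The main result is stated and proved in Sec. 5. The Markov property and the origin of the skewness are examined for the log-normal cascade in Secs. 6 and 7. Limitations are discussed in Sec. 8.

## 2. A homogeneous dissipation field

We consider a one-dimensional record $\epsilon(x)$, periodic with integer period $N$. The unit of length is comparable to $L$. Three assumptions are made.

* **(H1)** The law of $\epsilon$ is invariant under all translations.
* **(H2)** $0<\epsilon_-\le\epsilon\le\epsilon_+$, where the ratio $\epsilon_+/\epsilon_-$ may be arbitrarily large.
* **(H3)** There are independent random elements $\omega_1,\dots,\omega_N$, one per unit cell, such that $\epsilon$ in cell $b$ is a function of $\omega_{b-1},\omega_b,\omega_{b+1}$ (indices modulo $N$).

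Examples are the continuous cascades with any log-infinitely divisible law [11], once they are stopped at $\eta$ and clipped at arbitrary levels. Scale invariance is not required.

Ensemble averages are written $\langle f\rangle$, with $\|f\|_p=\langle|f|^p\rangle^{1/p}$. Spatial averages are written $[f]=N^{-1}\int_0^Nf\,dx$. We set $z=e^{2\pi ix/N}$, so that $z^n$ is the Fourier mode of wavenumber $k_n=2\pi n/N$.

## 3. Prescriptions for coarse-graining

### 3.1 The maximum-entropy field

Let $\Phi_n(z)$ be the monic polynomial of degree $n$ which is orthogonal to all lower degrees for the scalar product $[\epsilon P_1\overline{P_2}]$. Set $v_n=[\epsilon|\Phi_n|^2]$, and let $\Phi_n^*$ be the reversed polynomial, equal to $z^n\overline{\Phi_n}$ for $|z|=1$. We define

$$E_n(x)=\frac{v_n}{|\Phi_n(z)|^2},\qquad X_n=\ln E_n . \tag{2}$$

We use the following classical facts [12, Chaps. 1, 2]. The polynomial $\Phi_n^*$ has no zero for $|z|\le1$, so that $[X_n]=\ln v_n$. The Bernstein–Szegő theorem states that

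$$[E_nz^j]=[\epsilon z^j],\qquad |j|\le n. \tag{3}$$

Szegő's recursion reads

$$\Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n,\qquad v_{n+1}=(1-|\alpha_n|^2)v_n,\qquad F_n\equiv v_n\alpha_n=[\epsilon\,\Phi_n^*\,\overline{z\Phi_n}]. \tag{4}$$

The multiplier of one step is therefore

$$W_n=\frac{E_{n+1}}{E_n}=\frac{1-|\alpha_n|^2}{|1-\alpha_nQ_n|^2},\qquad Q_n=\frac{z\Phi_n}{\Phi_n^*},\qquad |Q_n|=1. \tag{5}$$

Finally,

$$\sum_{j\le n}\frac{|\Phi_j(\zeta)|^2}{v_j}=\max_{\deg P\le n}\frac{|P(\zeta)|^2}{[\epsilon|P|^2]} . \tag{6}$$

The field $E_n$ is positive. It depends only on the modes $|k|\le k_n$ of the dissipation and reproduces them exactly, so that energy is conserved. Any positive $w$ with the same modes obeys $[w/E_n]=1$, hence $[\ln w]\le[\ln E_n]$: this is the maximum-entropy property. Under (H2), $\epsilon_-\le v_n\le\epsilon_+$, and $|\alpha_n|$ is bounded away from $1$.

### 3.2 Uncorrelated multipliers

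The function $1/E_j$ is a trigonometric polynomial of degree at most $j$. Eq. (3) thus gives

$$[E_m/E_j]=[\epsilon/E_j]=[E_j/E_j]=1,\qquad j\le m. \tag{7}$$

It follows that

$$\Big[\Big(\frac{E_m}{E_j}-1\Big)\Big(\frac{E_n}{E_m}-1\Big)\Big]=0,\qquad j\le m\le n. \tag{8}$$

Adjacent multipliers are exactly uncorrelated, for every record and every pair of scale ratios.

### 3.3 Comparison with the usual average

Set $m=n+1$, $r=N/(4m)$ and $P_x(z)=\sum_{j<m}(z/z(x))^j$. The average of $\epsilon$ with the Fejér window is $\epsilon^F(x)=[\epsilon|P_x|^2]/m$. We claim that any positive record satisfies

$$\big[\,|X_n-\ln\epsilon_r|\,\big]\le3\Delta+C,\qquad \Delta=[\ln(\epsilon^F/\epsilon_r)], \tag{9}$$

where $C$ is an absolute constant. The number $\Delta$ compares two ordinary windows of similar width. Whenever it stays bounded, as scale invariance requires, $X_n$ follows $\ln\epsilon_r$ through the whole cascade up to a term of order one.

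Taking $P=P_x$ in (6) gives $m/\epsilon^F\le\sum_{j<m}1/E_j$. By (7), $[E_n/\epsilon^F]\le1$.

Next, $S_m=\sum_{j<m}[X_j]$ is the logarithm of the Gram determinant of $1,\dots,z^{m-1}$. Apply Hadamard's inequality in the basis $P_{x+jN/m}/\sqrt m$, which is orthonormal for the uniform weight, and average over $x$. This gives $S_m\le m[\ln\epsilon^F]$.

For a lower bound we use Heine's formula, with $M=2m$:

$$e^{S_M}=\frac1{M!}\int \mathcal V\,\prod_{i=1}^M\frac{\epsilon(x_i)\,dx_i}{N},\qquad \mathcal V=\prod_{i<j}|z_i-z_j|^2 .$$

Keep only the configurations with one point in each of the $M$ intervals of length $r$ centred at $x+jN/M$. At the centres, $\mathcal V=M^M$ and $\ln\mathcal V$ is stationary. Within the intervals, differences of angles change by at most $\pi/M$, and $j$-th neighbours remain at least an angle $(2j-1)\pi/M$ apart. The second derivative of $2\ln|\sin(\theta/2)|$ is $-1/(2\sin^2(\theta/2))$, so Taylor's formula bounds the loss in $\ln\mathcal V$ by $CM\sum_j(2j-1)^{-2}$. Averaging over $x$, we obtain $S_{2m}\ge2m([\ln\epsilon_r]-C)$.

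Since $[X_j]$ decreases with $j$, we have $m[X_n]\ge S_{2m}-S_m$. Hence $[\ln\epsilon^F-X_n]\le2\Delta+C$. The inequality $|t|\le2e^t-t$, with $t=X_n-\ln\epsilon^F$, now gives $[|X_n-\ln\epsilon^F|]\le2\Delta+C$. The Fejér window dominates a fixed multiple of the window in (1), so $[|\ln(\epsilon^F/\epsilon_r)|]\le\Delta+C$. This proves (9).

## 4. The Ornstein–Uhlenbeck picture

The equation studied in [5] for $Y=\ln\epsilon_r-\langle\ln\epsilon_r\rangle$, as a function of $l=\ln(L/r)$, is

$$\frac{dY}{dl}=\gamma(l)\,Y+\sqrt{2D(l)}\,\xi(l),\qquad\gamma>0. \tag{10}$$

The force $\xi$ is measured as the normalised residual over a small step $\delta l$. Ideally it would be Gaussian and white, the second Kramers–Moyal coefficient would not depend on $Y$, and the higher ones would vanish.

For the average (1), this can only be an approximation. Indeed

$$\frac{d\ln\epsilon_r}{dl}=1-\frac{\epsilon(x-r/2)+\epsilon(x+r/2)}{2\epsilon_r(x)} . \tag{11}$$

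As observed in [5], the process is differentiable and its derivative is bounded from above. Its diffusion coefficient tends to zero with $\delta l$. We now show that $X_n$ is free of this obstruction, even when $\epsilon$ is smooth.

## 5. A Langevin equation with a Gaussian force

### 5.1 The main result

The scale variable is now $l=\ln k_n$. One step adds one Fourier mode: $\delta X_n=X_{n+1}-X_n$ and $\delta l=\ln(1+1/n)$. We define the diffusion coefficient and the force by

$$D_n=-\frac{\langle\delta X_n\rangle}{\delta l}=-\frac{\langle\ln(1-|\alpha_n|^2)\rangle}{\delta l},\qquad \delta X_n=-D_n\,\delta l+\sqrt{2D_n\,\delta l}\;\xi_n . \tag{12}$$

Fix any band $0<k_-\le k_n\le k_+$, to which all indices below belong. Then $\delta l$ is of order $1/N$, so that a long record realises the continuous limit.

All processes are evaluated at the same point, say $x=0$. Let $\phi=\phi(X_{m_1},\dots,X_{m_J})$ be bounded, with bounded first and second derivatives, and set $\rho_N=\ln N/\sqrt N$. Constants may depend on $\epsilon_\pm$, $k_\pm$, the test functions and the orders of moments. They never depend on $N$ or on the indices.

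**Under (H1)–(H3), we have $0\le D_n\le C$ and the following four properties hold.**

*(i) The force is Gaussian, white and independent of the state.* If $n_1,\dots,n_J$ are distinct and the $D_{n_j}$ exceed a fixed $d>0$, then for fixed real $t_j$

$$\Big\langle\phi\;e^{\,i\sum_jt_j\xi_{n_j}}\Big\rangle=\langle\phi\rangle\,e^{-\sum_jt_j^2/2}+O(\rho_N). \tag{13}$$

*(ii) The diffusion coefficient depends on scale only:*

$$\frac{\langle\phi\,(\delta X_n)^2\rangle}{2\,\delta l}=D_n\langle\phi\rangle+O(\rho_N). \tag{14}$$

*(iii) The higher Kramers–Moyal coefficients vanish:*

$$\frac{\langle|\delta X_n|^p\rangle}{\delta l}\le CN^{1-p/2},\qquad p\ge3. \tag{15}$$

*(iv) The drift is finite:*

$$|\langle\phi(X_n)\,\delta X_n\rangle|\le C\,\delta l. \tag{16}$$

The diffusion does not degenerate. Since $v_n$ is the minimum of $[\epsilon|1+h|^2]$ over $h$ in the span of $z,\dots,z^n$, the difference $v_0-v_n$ lies between $\epsilon_+^{-1}$ and $\epsilon_-^{-1}$ times $\sum_{j=1}^n|[\epsilon z^j]|^2$. The sum of $D_n\delta l$ is the decrease of $\langle\ln v_n\rangle$. For a fluctuating field, $D_n$ is thus of order one on a finite fraction of any sufficiently wide band.

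A Fokker–Planck equation follows. Set $g_n(X)=\langle W_n-1\,|\,X_n=X\rangle/\delta l$, and note that $W_n-1=\delta X_n+\frac12(\delta X_n)^2+O(|\delta X_n|^3)$. For $\phi(X)$ with four bounded derivatives, Taylor's formula and (14)–(15) give

$$\langle\phi(X_m)\rangle-\langle\phi(X_j)\rangle=\sum_{n=j}^{m-1}\delta l\,\Big\langle\big(g_n(X_n)-D_n\big)\phi'(X_n)+D_n\phi''(X_n)\Big\rangle+O(\rho_N). \tag{17}$$

Eqs. (3) and (7) impose $\langle g_n\rangle=\langle g_ne^{X_n}\rangle=0$. A non-constant monotonic function has a non-zero covariance with $e^{X_n}$. Therefore $g_n$ vanishes as soon as it is linear, or merely monotonic, and (17) then reduces to the log-normal cascade. The term $\gamma Y$ of (10) has no counterpart here.

The rest of this section proves (i)–(iv).

### 5.2 Response to a local perturbation

Fix $n$ and drop the index. Let $\mathcal P$ be the space of polynomials of degree less than $n$, and

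$$K_\zeta(z)=K(z,\zeta)=\sum_{j<n}\Phi_j(z)\overline{\Phi_j(\zeta)}/v_j .$$

Then $P(\zeta)=[\epsilon P\overline{K_\zeta}]$ for $P\in\mathcal P$. The Christoffel–Darboux formula [12] reads

$$v\,(1-z\bar\zeta)\,K(z,\zeta)=\Phi^*(z)\overline{\Phi^*(\zeta)}-\Phi(z)\overline{\Phi(\zeta)} . \tag{18}$$

A superscript $b$ means that $\omega_b$ has been replaced by an independent copy. This changes $\epsilon$ only on a set $I_b$ of three cells, whose distance to the origin we write $|b|$. We have $\Phi^b-\Phi\in\mathcal P$ and $\Phi^{*b}-\Phi^*\in z\mathcal P$. For each of the two weights, the corresponding $\Phi$ is orthogonal to $\mathcal P$, while $\Phi^*$ and $z\Phi$ are orthogonal to $z\mathcal P$. Hence, exactly,

$$\begin{aligned}\Phi^b(\zeta)-\Phi(\zeta)&=[(\epsilon-\epsilon^b)\,\Phi^b\,\overline{K_\zeta}],\\ v^b-v&=[(\epsilon^b-\epsilon)\,\Phi^b\,\overline\Phi],\\ F^b-F&=[(\epsilon^b-\epsilon)\,\Phi^{*b}\,\overline{z\Phi}].\end{aligned} \tag{19}$$

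Responses are converted into fluctuations by the moment form of the Efron–Stein inequality [13, Theorem 2]. For any function $G$ of independent variables and any $p\ge2$,

$$\|G-\langle G\rangle\|_p\le C_p\Big\|\Big(\sum_b|G^b-G|^2\Big)^{1/2}\Big\|_p . \tag{20}$$

A translation by $a$ multiplies $F_n$ by $e^{2\pi i(n+1)a/N}$, and the coefficient of $z^j$ in $\Phi$ by $e^{2\pi i(j-n)a/N}$. By (H1),

$$\langle\Phi(\zeta)\rangle=\zeta^n,\qquad\langle F_n\rangle=\langle F_nF_m\rangle=0,\qquad\langle F_n\overline{F_m}\rangle=0\ \text{ if } n\ne m. \tag{21}$$

### 5.3 Moments of the coarse-grained field

The central estimate is that, on the circle and for every $p>0$,

$$\langle|\Phi|^p\rangle+\langle|\Phi|^{-p}\rangle\le C. \tag{22}$$

Assumption (H2) alone would not suffice, since orthogonal polynomials of a bounded weight may grow as a power of the degree [14]. We combine a perturbation of the Fourier projection, as in [14], with an absorption argument borrowed from stochastic homogenisation [15].

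*A deterministic bound.* Let $\Pi$ be the Fourier projection on $\mathcal P$, and set

$$\mathcal N_s(f)^2=\int_{-N/2}^{N/2}|f|^2(1+|x|)^s\,dx .$$

The operator $\Pi$ is a difference of two modulated Riesz projections. For $s=\pm\frac12$ the weights satisfy Muckenhoupt's $A_2$ condition uniformly in $N$, so the norm of $\Pi$ is at most an absolute constant $M_0$ [16]. For $s=0$ it is $1$. By interpolation with change of measure [17], it is at most $M_0^{2|s|}$ for $|s|\le\frac12$.

Choose $0<\sigma\le\frac12$ such that $M_0^{2\sigma}(1-\epsilon_-/\epsilon_+)<1$. Any $P\in\mathcal P$ obeys $P=\Pi(\epsilon P)/\epsilon_++\Pi((1-\epsilon/\epsilon_+)P)$. Therefore

$$\mathcal N_s(P)\le C\,\mathcal N_s(\Pi(\epsilon P)),\qquad|s|\le\sigma. \tag{23}$$

Moreover $|P(1)|\le C\mathcal N_{-\sigma}(P)$. This follows from the Cauchy–Schwarz inequality, because $P$ equals its convolution with a fixed Schwartz function whose Fourier transform is $1$ on $[-k_+,k_+]$. Taking $P=\Phi-z^n$, for which $\Pi(\epsilon P)=-\Pi(\epsilon z^n)$, gives the crude bound $|\Phi(1)|^2\le CN^{1-\sigma}$.

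Now let $\zeta=1-y/N$ with $1\le y\le N$. The function $\Pi(\epsilon K_\zeta)=\sum_{j<n}(z\zeta)^j$ is bounded by $CN/(y+|x|)$. By (23),

$$\mathcal N_s(K_\zeta)^2\le CN^2y^{s-1},\qquad|K(1,\zeta)|^2\le CN^2y^{-1-\sigma}. \tag{24}$$

Testing (6), in degree $n-1$, with $\sum_{j<n}(z\zeta)^j$ and using (18) at $z=\zeta$, we find

$$|\Phi^*(\zeta)|^2\ge v(1-\zeta^2)K(\zeta,\zeta)\ge\frac{\epsilon_-}{\epsilon_+}(1-\zeta^{2n})\ge c_0^2 .$$

Here $c_0>0$ is a constant, since $\zeta^n\le e^{-k_-y/2\pi}$. At $z=1$, Eq. (18) gives

$$v\,\frac yN\,|K(1,\zeta)|\ge|\Phi(1)|\,\big(c_0-|\Phi(\zeta)|\big).$$

Together with (24), this proves the implication

$$|\Phi(\zeta)|\le c_0/2\quad\Longrightarrow\quad|\Phi(1)|^2\le C_1y^{1-\sigma}. \tag{25}$$

*A probabilistic bound.* By (19), the Cauchy–Schwarz inequality and (24) with $s=\sigma/2$,

$$\sum_b|\Phi^b(\zeta)-\Phi(\zeta)|^2\le Cy^{\sigma/2-1}\max_b\Big\{(1+|b|)^{-\sigma/2}\int_{I_b}|\Phi^b|^2dx\Big\}.$$

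Take $q>2/\sigma$ and set $m_q=\langle|\Phi(1)|^{2q}\rangle$, which is finite by the crude bound. Raise the inequality to the power $q$ and bound the maximum by the sum over $b$, which converges. Since $\Phi^b$ and $\Phi$ have the same law, (H1), (20) and (21) give

$$\langle|\Phi(\zeta)-\zeta^n|^{2q}\rangle\le Cm_q\,y^{-q(1-\sigma/2)}.$$

For $y$ larger than a constant $y_0$, we have $\zeta^n\le c_0/4$. Markov's inequality and (25) then yield

$$\mathrm{Prob}\big(|\Phi(1)|^2>C_1y^{1-\sigma}\big)\le Cm_q\,y^{-q(1-\sigma/2)} .$$

This also holds for $y>N$, where the left side vanishes if $C_1$ is large enough. Set $\kappa=(1-\sigma/2)/(1-\sigma)>1$. Integrating the tail above a large level $\tau$ gives

$$m_q\le\tau^q+Cm_q\,\tau^{-q(\kappa-1)} .$$

We fix $\tau$ so that the last term is at most $m_q/2$. All positive moments are thus bounded.

*Negative moments.* Letting $\zeta\to z$ on the circle in (18) gives $vK(z,z)\le|\Phi|\,(|\Phi'|+|\Phi^{*\prime}|)$, where primes are derivatives in $z$. By (6), $K(z,z)\ge n/\epsilon_+$. Hence $1/|\Phi|\le C(|\Phi'|+|\Phi^{*\prime}|)/n$. Bernstein's inequality, $[|P'|^p]\le n^p[|P|^p]$ for $\deg P\le n$ and $p\ge1$, and (H1) complete the proof of (22).

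### 5.4 Statistics of the force

Insert (22) in (19) and use Hölder's inequality. For the first line, bound $K$ by (18) when $x$ is at distance at least $1$ from $I_b$, and use (22) directly otherwise. For all $p$,

$$\|F^b-F\|_p+\|v^b-v\|_p\le\frac CN,\qquad\|\Phi^b(z(x))-\Phi(z(x))\|_p\le\frac C{1+\mathrm{dist}(x,I_b)} . \tag{26}$$

By (20), $\|F\|_p+\|v-\langle v\rangle\|_p\le CN^{-1/2}$. Set $u_n=\sqrt N F_n/\langle v_n\rangle$, whose moments are bounded. Expanding (5) and (12), we obtain, in every $L^p$ norm,

$$\sqrt N\,\delta X_n=2\,\mathrm{Re}(u_nQ_n)+O(N^{-1/2}),\qquad ND_n\,\delta l=\langle|u_n|^2\rangle+O(N^{-1/2}). \tag{27}$$

This proves $D_n\le C$ and property (iii).

Let $U=(U_a)$ collect the real and imaginary parts of $u_{n_1},\dots,u_{n_J}$. By (21), these are centred and uncorrelated, and the two parts of each $u_n$ have equal variance. Let $Z$ collect the $Q_{n_j}$ and $X_{m_j}$ at $x=0$. By (22) and (26),

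$$\|U^b-U\|_p\le CN^{-1/2},\qquad\|Z^b-Z\|_p\le C/(1+|b|).$$

Consider a function $G(U,Z)$ which is bounded by a polynomial in $|U|$, together with its first two derivatives in $U$ and its first derivative in $Z$. We show that it obeys the Gaussian integration by parts formula

$$\langle U_aG\rangle=\langle U_a^2\rangle\,\langle\partial G/\partial U_a\rangle+O(\rho_N). \tag{28}$$

The argument is a variant of Chatterjee's form of Stein's method [18].

The martingale increments $M_b=\langle U-U^b\,|\,\omega_1,\dots,\omega_b\rangle$ add up to $U$. Since $M_b$ has zero mean with respect to $\omega_b$, on which $G^b$ does not depend,

$$\langle U_aG\rangle=\sum_b\langle M_{b,a}\,(G-G^b)\rangle .$$

Expand $G-G^b$ to first order in $U-U^b$. The remainders contribute at most

$$C\sum_bN^{-1/2}\Big(\frac1N+\frac1{1+|b|}\Big)=O(\rho_N).$$

The main term is $\sum_c\langle T_{ac}\,\partial G/\partial U_c\rangle$, where $T_{ac}=\sum_bM_{b,a}(U_c-U_c^b)$. The choice $G=U_c$ shows that $\langle T_{ac}\rangle=\langle U_aU_c\rangle$.

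It remains to bound the variance of $T_{ac}$, which is a function of the $\omega_b$ and of their copies. By (19), $U-U^b$ is $N^{-1/2}$ times an integral over $I_b$ of $\epsilon^b-\epsilon$ multiplied by two polynomials. Resample one variable in a cell $b'$, at distance $d_{bb'}$ from $b$. If $d_{bb'}>2$, the factor $\epsilon^b-\epsilon$ is unchanged, and (26) applies to both polynomials. Nearer cells are covered by (22).

In all cases $U-U^b$ changes by $O(N^{-1/2}/(1+d_{bb'}))$ in $L^4$. So does $M_b$, by Jensen's inequality. Summing over $b$, we find that $T_{ac}$ changes by $O(\ln N/N)$ in $L^2$. Eq. (20) then gives $\mathrm{Var}\,T_{ac}\le C\rho_N^2$, which proves (28).

For bounded constants $c_j$, write

$$S=\sum_j2c_j\,\mathrm{Re}(u_{n_j}Q_{n_j})=\sum_a\theta_a(Z)\,U_a .$$

Because $|Q_n|=1$, the quantity

$$\Sigma^2=\sum_a\theta_a^2\langle U_a^2\rangle=2\sum_jc_j^2\langle|u_{n_j}|^2\rangle$$

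is not random. This is the reason why the diffusion does not depend on the state.

Apply (28) to $G=\theta_a\phi\,e^{i\lambda S}$ and sum over $a$. The function $f(\lambda)=\langle\phi\,e^{i\lambda S}\rangle$ obeys $f'=-\lambda\Sigma^2f+O(\rho_N)$ for $0\le\lambda\le1$. Hence $f(1)=\langle\phi\rangle e^{-\Sigma^2/2}+O(\rho_N)$. With $c_j=t_j(2ND_{n_j}\delta l)^{-1/2}$, Eq. (27) turns this into property (i).

Similarly, $G=\theta_a\phi\,S$ gives $\langle\phi S^2\rangle=\Sigma^2\langle\phi\rangle+O(\rho_N)$. With a single term in $S$, this and (27) prove property (ii).

### 5.5 The drift

We have $\delta X_n=2\,\mathrm{Re}(\alpha_nQ_n)+O(|\alpha_n|^2)$. By homogeneity,

$$\langle\phi(X_n)\,\delta X_n\rangle=2\,\mathrm{Re}\langle F\,[h]\rangle+O(1/N),\qquad h=\frac{\phi(X_n)\,Q_n}{v}.$$

Since $\langle F\rangle=0$ and $\|F\|_2\le CN^{-1/2}$, it is enough to show that $\mathrm{Var}\,[h]\le C/N$.

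At each point, $h$ is a bounded function of $v$ and $\Phi$, Lipschitz in $v$. Its first and second derivatives in $\Phi$ are $O(|\Phi|^{-1})$ and $O(|\Phi|^{-2})$. With $\delta\Phi=\Phi^b-\Phi$,

$$h^b-h=\overline{\chi_1}\,\delta\Phi+\chi_2\,\overline{\delta\Phi}+O\big(|\delta\Phi|^2|\Phi|^{-2}+|v^b-v|\big),$$

where the $\chi_i$ do not depend on $b$ and $|\chi_i\Phi|\le C$. The remainder bound also holds when $|\delta\Phi|>|\Phi|/2$, because $h$ is bounded. By (22) and (26), the spatial average of the remainder is $O(1/N)$ in $L^2$.

For each linear term, or its conjugate, (19) gives

$$[\bar\chi\,\delta\Phi]=[(\epsilon-\epsilon^b)\,\Phi^b\,\overline{R\chi}],\qquad R\chi(z)=[K(z,\cdot)\,\chi].$$

By (18), $vR\chi=\Phi^*\,\Pi_+(\overline{\Phi^*}\chi)-\Phi\,\Pi_+(\overline\Phi\chi)$, where $\Pi_+$ is the Riesz projection. It acts here on bounded functions and is bounded on $L^8$, so (22) yields $\langle[|R\chi|^4]\rangle\le C$. Therefore

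$$\sum_b\big\langle|[\bar\chi\,\delta\Phi]|^2\big\rangle\le\frac C{N^2}\sum_b\Big\langle\int_{I_b}\big(|\Phi^b|^4+|R\chi|^4\big)\,dx\Big\rangle\le\frac CN .$$

Eq. (20) gives $\mathrm{Var}\,[h]\le C/N$, which proves property (iv).

## 6. An exactly Markov cascade

Properties (i)–(iv) do not imply the Markov property over a finite range of scales, because a memory could enter through the drift. For the standard log-normal cascade, no such memory exists.

Let $\epsilon\,dx$ be the Gaussian multiplicative chaos [19] whose logarithm has covariance $-\mu\ln|z-z'|$, with $0<\mu<2$. This is the Kolmogorov–Obukhov model at infinite Reynolds number, on a record of one integral scale. It lies outside (H2)–(H3), but the definitions of Sec. 3 apply to any positive measure with infinite support.

Chhaibi and Najnudel [20] proved that its coefficients $\alpha_n$ are independent and rotation invariant, and that $|\alpha_n|^2$ has the Beta law with parameters $1$ and $\beta_n=2(n+1)/\mu$. The probabilistic content of this section rests on their theorem.

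At a fixed point, $Q_n$ depends only on $\alpha_0,\dots,\alpha_{n-1}$. As in [21], the variables $\alpha_nQ_n$ are then independent, with the same laws as the $\alpha_n$. By (5), the multipliers are independent, and $X_n-X_0$ is exactly Markov. Subtracting $X_0$ amounts to fixing the total dissipation, which is the initial condition used in [4].

Averaging (5) over the phase and summing with Gauss's formula gives, for $-\beta_n<q<\beta_n+1$,

$$\langle W_n^q\rangle=\frac{\beta_n}{\beta_n+q}\,{}_2F_1(q,q;\beta_n+q+1;1)=\frac{\Gamma(\beta_n+q)\,\Gamma(\beta_n+1-q)}{\Gamma(\beta_n)\,\Gamma(\beta_n+1)} . \tag{29}$$

The mean of $\delta X_n$ is $-1/\beta_n$, and its third cumulant is $-2/\beta_n^3$. Its variance is asymptotic to $2/\beta_n$, and its fourth cumulant is $O(\beta_n^{-3})$. The invariance principle for independent summands applies: as $m\to\infty$, the process $X_{\lfloor me^l\rfloor}-X_m$ converges in law to the solution of

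$$dX=-\frac\mu2\,dl+\sqrt\mu\,dB, \tag{30}$$

where $B$ is a standard Brownian motion. The Langevin equation of the bare cascade thus holds for a quantity which can be computed from the resolved dissipation.

This conclusion does not depend on the large scales. Multiply $\epsilon$ by $e^{\psi(x)}$, where $\psi$ is an independent smooth random function with any law. By the Cameron–Martin theorem, the law of the normalised field has a density with respect to the previous one. By backward martingale convergence and the zero–one law, the conditional expectation of this density given $(W_n)_{n\ge m}$ tends to $1$ in mean. The small-scale multipliers therefore converge in total variation to the independent ones of (29).

## 7. A skewed random force

A skewed force reappears in the same field when the averaging is changed. Consider Capon's average [22],

$$\frac1{\tilde E_n}=\frac1{n+1}\sum_{j\le n}\frac1{E_j} . \tag{31}$$

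By (6), $\tilde E_n(x)$ is the smallest value of $[\epsilon w]$ over windows $w=|P|^2$ with $\deg P\le n$ and with the same central value as the Fejér window.

Set $V_n=\tilde E_n/E_n$, so that $1/V_n=(n+1)^{-1}\sum_{j\le n}E_n/E_j$. By (7), the terms with $j<ne^{-T}$ have a total mean of at most $e^{-T}+o(1)$. The others form a Riemann sum, to which (30) applies. Letting $m\to\infty$ and then $T\to\infty$, the finite-dimensional laws of $V_{\lfloor me^l\rfloor}$ converge to those of the stationary process

$$V(l)=\Big(\int_0^\infty e^{-s+X(l)-X(l-s)}\,ds\Big)^{-1}.$$

Differentiating, we find that $\tilde X=X+\ln V$ obeys the closed system

$$\frac{d\tilde X}{dl}=1-V,\qquad d\ln V=\Big(1+\frac\mu2-V\Big)dl-\sqrt\mu\,dB. \tag{32}$$

The stationary density of $V$ is proportional to $V^{2/\mu}e^{-2V/\mu}$, in agreement with Dufresne's identity [23].

The scale derivative of $\tilde X$ has the structure of (11): it is bounded above by $1$, and is correlated over a finite range of scales. Its skewness is

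$$-\frac2{\sqrt{1+2/\mu}},$$

or about $-0.60$ for $\mu=0.2$. These are the qualitative features reported in [5]. One and the same field thus gives a Gaussian force in (30) and a skewed one in (32). For the log-normal cascade, this confirms the conjecture of Marcq and Naert that the skewness depends on the averaging procedure.

## 8. Discussion

We have shown that the maximum-entropy cascade of any field satisfying (H1)–(H3) obeys, in the limit of a long record,

$$\delta X=-D\,\delta l+\sqrt{2D\,\delta l}\;\xi,$$

with a force which is Gaussian, white and independent of the state. The constant diffusion and the truncation of the Kramers–Moyal expansion, which were approximations in [4, 5], hold here with an error $O(\ln N/\sqrt N)$. This form is universal within the class considered. In the Fokker–Planck equation (17), the flow enters only through $D(l)$ and through a drift correction $g$, which is either zero or non-monotonic.

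The mechanism can be read from (19). A step of the usual average samples the dissipation at two points, and inherits its intermittency. A step of $X_n$ gathers small contributions from the whole record, and the local state enters only through the phase $Q_n$.

The limits of the result should be kept in mind.

* It concerns $E_n$ rather than $\epsilon_r$, for which (11) excludes it. The two are related by (9).
* The constants grow with the contrast $\epsilon_+/\epsilon_-$ and the width of the band, so the long-record limit is taken at fixed Reynolds number.
* Eq. (13) is proved for a fixed number of one-mode steps, and not for steps containing a number of modes that grows with $N$.
* The Markov property is established only for the log-normal cascade and, at small scales, for its smooth modulations.
* Assumptions (H1)–(H3) are not derived from the Navier–Stokes equations, and no data have been analysed here.

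The predictions are nevertheless directly testable, since the recursion (4) computes $E_n$ from the first $n$ Fourier coefficients of a record. A measurement of $g$ would locate the departures from log-normality in a single function, free of the linear drift produced by the usual average.
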